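# A FOURTEEN-STEP INTEGRABILITY CRITERION FOR MAPPINGS OF THE PLANE

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a rational mapping of the plane, of any degree, autonomous or not, has zero algebraic entropy exactly when it meets two requirements. It must be birational, and a matrix built from the degrees of its first fourteen iterates must be positive semidefinite. The published test of this kind uses 400 iterates and concerns autonomous mappings. We construct a nonintegrable mapping for which our test would fail with thirteen iterates, and we also find the optimal form of the test that compares only two degrees.

## 1. Introduction

An integrability detector is most useful when it gives a certain answer after a calculation of known length. Grammaticos, Ramani and Tamizhmani [1] proposed two requirements for rational mappings, a unique preimage and confined singularities, and conjectured that together they imply integrability. Hietarinta and Viallet [2] found a counterexample, and the growth of the degrees of the iterates, measured by the algebraic entropy [3], has since become the reference criterion.

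In the plane the meaning of zero entropy is well understood. By the work of Diller and Favre [4] and of Gizatullin [5], an autonomous complex birational mapping of zero entropy has bounded degrees, or preserves a pencil of rational curves, or preserves a pencil of curves of genus one. Mase [6] has classified the non-autonomous mappings that possess a space of initial conditions.

The entropy, however, is a limit. It can be obtained from a complete analysis of the singularities, for instance by Halburd's method [7,8], but in practice one often computes some degrees and guesses the rest. Blanc and Cantat [9, Corollary 4.12] proved that a fixed number of iterates is enough: an autonomous birational mapping has positive entropy if and only if $\deg f^{400}\ge 3^{19}\deg f^{200}$. Their proof combines an inequality of Xie [10] with a theorem of McMullen [11] on Coxeter groups. Xie has since improved his inequality [12], which allows their argument to be shortened.

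We consider the following mappings. Let $K$ be a field with an automorphism $\sigma$, and let $f$ be a dominant rational mapping of the projective plane with coefficients in $K$. The $n$-th step $f_n$ is obtained by applying $\sigma^n$ to the coefficients. Autonomous mappings correspond to $\sigma=\mathrm{id}$. Coefficients rational in $n$, or in $q^n$ for generic $q$, are included, and periodic coefficients are handled by composing over a period.

We write $d_n$ for the degree of $f_{n-1}\circ\dots\circ f_0$, with $d_0=1$. Since $d_{m+n}\le d_md_n$, the limit $\lambda(f)=\lim d_n^{1/n}$ exists. We call $f$ *integrable* when its entropy $\log\lambda(f)$ vanishes. Put

$$M_m=\big(d_i+d_j-d_{|i-j|}-1\big)_{1\le i,j\le m}.\tag{1}$$

Our result is that *the following properties are equivalent:*

a) *$f$ is integrable;*

b) *$f$ is birational and $M_{14}$ is positive semidefinite;*

c) *$f$ is birational and $d_{22}\le 4d_{11}-3$.*

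*Moreover, $M_{14}$ cannot be replaced by $M_{13}$ in b). For $n\le10$, no inequality $d_{2n}\le Cd_n+C'$ with constant $C,C'$ can replace the one in c), even for autonomous complex mappings.*

Thus the first requirement of [1] is kept, and the second is replaced by a finite condition that makes the criterion necessary and sufficient.

The matrix (1) is the one used by Schoenberg [13] to recognize squared Euclidean distances. A related triangle inequality for square roots of degrees appears in [14]. The geometry of Section 2 is that of [4,9,10], and c) is a sharp form of the test of [9]. The main work is in Section 3, where b) is shown to be sufficient, and in Section 4, where the shorter tests are shown to fail.

## 2. Examples and the origin of the criterion

We begin with three examples. The quadratic involution found in [1] has degrees $1,2,1,2,\dots$. The entry of (1) is 2 when $i$ and $j$ are both odd and 0 otherwise, so the mapping passes the test. The mapping of [2] has degrees $1,3,9,27,\dots$. The principal minor of $M_3$ on the indices 1 and 3 equals $4\cdot52-20^2<0$, so it is rejected after three steps.

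The mapping $(x,y)\mapsto(x^5/y^{23},\,x/y^5)$ shows that the first requirement is needed in c). Its square is $(x^2,y^2)$, so it has $d_{22}=2048$ and $d_{11}\ge736$, and it satisfies the inequality without being integrable.

In general, if $f$ has topological degree $e\ge2$, Bézout's theorem gives $e^n\le d_n^2$, hence $\lambda(f)\ge\sqrt2$. From now on we may assume that $f$ is birational.

We next reduce the problem to linear algebra. Let $e_0,\dots,e_n$ be an orthogonal basis with $e_0^2=1$ and $e_i^2=-1$ for $i\geq1$. The Weyl group $W_n$ is generated by the reflection $s_0$ in $e_0-e_1-e_2-e_3$ and the transpositions $s_i$ of $e_i$ and $e_{i+1}$, for $1\le i<n$. It fixes $k_n=3e_0-e_1-\dots-e_n$ and preserves the future cone $\{x^2\ge0,\ x\cdot e_0\ge0\}$. The vectors of $W_ne_0$ are the classes of homaloidal nets [15], so they have the form $de_0-\sum m_ie_i$ with all $m_i\ge0$.

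We claim that for every $L$ there are an $n$ and a $w\in W_n$ such that

$$d_j=e_0\cdot w^je_0,\qquad 0\le j\le L.\tag{2}$$

We call such a $w$ a *model of order $L$*.

To construct it, extend $K$ and $\sigma$ to the algebraic closure. Take the lattice generated by $e_0$ and one vector $e_p$ for each point of the plane, infinitely near points included. The group of birational mappings acts on this lattice by isometries, and the degree of $f$ is $e_0\cdot fe_0$ [9]. Linear mappings fix $e_0$ and permute the $e_p$. The standard quadratic involution acts as a reflection of type $s_0$ composed with a permutation. By the Noether–Castelnuovo theorem, these mappings generate the group.

Applying $\sigma$ to the coordinates gives a further permutation $\tau$, and $f_n$ acts as $\tau^nf\tau^{-n}$. Hence $d_j=e_0\cdot g^je_0$ with $g=\tau^{-1}f$. Moving all permutations to the right, we write $g=u\pi$, where $\pi$ is a permutation and $u$ is a product of reflections involving a finite set $S$ of points. For $j\le L$, the vector $g^je_0$ involves only the finite set $T=S\cup\pi S\cup\dots\cup\pi^LS$. If $\pi'$ is a permutation of finite support that agrees with $\pi$ on $T$, then $w=u\pi'$ satisfies (2).

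To a real polynomial $a(z)=\sum a_jz^j$ we attach the number

$$N(a)=\sum_{i,j}a_ia_jd_{|i-j|}=\big(a(w)e_0\big)^2,\tag{3}$$

where $w$ is any model of order at least $\deg a$. For $a=\sum_{i=1}^m t_i(z^i-1)$ we get $N(a)=-t^{\mathsf T}M_mt$. So $M_m$ is positive semidefinite if and only if $N(a)\le0$ whenever $\deg a\le m$ and $a(1)=0$. We also note that

$$N\big((z^n-1)^2\big)=2(d_{2n}-4d_n+3).\tag{4}$$

The sign of (3) depends on the spectral radius $\lambda(w)$. If $\lambda(w)=1$, the Perron–Frobenius theorem gives a nonzero fixed vector $\nu$ in the future cone. When $a(1)=0$, the vector $a(w)e_0$ is orthogonal to $\nu$, and therefore $N(a)\le0$.

If $\lambda(w)=\lambda=e^\ell>1$, the isotropic eigenvectors for $\lambda^{\pm1}$ span a plane $\Pi$ whose orthogonal complement is negative definite. On that complement $w$ is a Euclidean isometry for the norm $\|\eta\|^2=-\eta^2$. Writing any vector as $x=\xi+\eta$, with $\xi\in\Pi$ and $\eta\perp\Pi$, we have

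$$\big(a(w)x\big)^2=A\,a(\lambda)a(1/\lambda)-\|a(w)\eta\|^2,\qquad A=\xi^2.\tag{5}$$

For $x=e_0$ we have $\|\eta\|^2=A-1$, so

$$e_0\cdot w^je_0\ge A\cosh j\ell-(A-1)\ge\cosh j\ell .$$

McMullen [11] proved that in this case $\lambda$ is at least Lehmer's number $\lambda_L=1.17628\ldots$

It follows that a) implies b) and c). Indeed, suppose that $N(a)>0$ for some $a$ with $a(1)=0$. Then every model of large order $L$ has $\lambda(w)>1$. Hence $d_L\ge\lambda_L^L/2$ for all large $L$, and $f$ is not integrable.

Conversely, suppose that $N(a)\le0$ for all $a$ with $a(1)=0$. Then $\sqrt{-N}$ is a seminorm on these polynomials, invariant under multiplication by $z$. The identity $z^n-1=\sum_{j<n}z^j(z-1)$ gives $d_n-1\le n^2(d_1-1)$, so $f$ is integrable. A nonintegrable $f$ therefore has a model $w$ of order at least 22 with $\lambda=\lambda(w)>1$. It remains to show that every such $w$ violates b) and c).

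For c) this is immediate. Since $|z^{11}-1|\le2$ on the unit circle, (5) gives

$$N\big((z^{11}-1)^2\big)\ge A(\lambda^{11}+\lambda^{-11}-2)^2-16(A-1)>0,$$

because $\lambda_L^{11}+\lambda_L^{-11}=6.13\ldots$ exceeds 6.

## 3. Why fourteen iterates suffice

We need a polynomial of degree 14 with $a(1)=0$ and $N(a)>0$. Throughout this section we put $y=z+1/z$ and $y_0=\lambda+1/\lambda$.

When $\lambda\ge1.26$, we use the Chebyshev polynomial $T_7$ and take

$$a(z)=z^7\,T_7\Big(\frac{y+2}{2}\cos^2\frac{\pi}{28}-1\Big).\tag{6}$$

At $z=1$ the argument of $T_7$ is $\cos(\pi/14)$, so $a(1)=0$. On the unit circle the argument lies in $[-1,1]$, so $|a|\le1$. At $z=\lambda^{\pm1}$ the argument exceeds 1, since $y_0>2.0536$ and $\cos^2(\pi/28)>0.9874$. Thus (5) gives $N(a)\ge A-(A-1)>0$.

To reach $\lambda_L$ in this way one would need $T_{10}$, that is, twenty iterates. For $\lambda<1.26$ we use instead the structure of $w$, the invariance of $k_n$ and the positivity of the multiplicities.

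Choose a minimal set $I$ of generators such that $w$ is conjugate into the subgroup generated by $I$, and perform this conjugation (the same reduction is used in [16]). The vector $e_0$ in (3) is then replaced by some $x\in W_ne_0$.

If $I$ omitted one of $s_0,\dots,s_9$, all components of its diagram would be finite or affine, and we would have $\lambda=1$. Therefore $w=w'\pi$, where $w'\in W_r$ with $r\ge10$, and $\pi$ permutes $e_{r+1},\dots,e_n$. By the minimality of $I$, the element $w'$ is not conjugate into a subgroup generated by a proper subset of $s_0,\dots,s_{r-1}$.

By [11, Theorem 1.2], the spectral radius of such an element is at least that of the Coxeter element $s_0s_1\cdots s_{r-1}$. The characteristic polynomial of the latter is [17]

$$z^{r-2}(z^3-z-1)+z^3+z^2-1 .$$

It is negative at $z=1.26$ for $r\ge12$, and at $z=1.23$ for $r\ge11$. So either $r=10$, or $r=11$ and $\lambda>1.23$.

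Now $w'$ acts on the lattice $k_r^\perp$, of rank $r$, with a single eigenvalue outside the unit circle. Hence $\lambda$ is a Salem number of degree at most 10. The complete table of polynomials of degree at most 24 and Mahler measure below 1.3 [18] contains exactly three such numbers below 1.26, all of degree 10. They are $1.17628$, $1.21639$ and $1.23039$ to five decimals, and the corresponding minimal polynomials of $y_0$ are

$$\begin{aligned}Q_1&=y^5+y^4-5y^3-5y^2+4y+3,\\ Q_2&=y^5-5y^3+4y-1,\\ Q_3&=y^5-5y^3-y^2+5y+1.\end{aligned}$$

The eigenvalues of $w'$ on $k_r^\perp$ are the conjugates of $\lambda$, together with one eigenvalue $\pm1$ if $r=11$. This last case occurs only with $Q_3$.

A single polynomial deals with all these cases. Its coefficients are

$$(a_0,\dots,a_{14})=(7,4,1,-1,-2,-3,-4,-4,-4,-3,-2,-1,1,4,7).\tag{7}$$

We have $a(z)=z^7R(y)$ with

$$R=7y^7+4y^6-48y^5-25y^4+91y^3+37y^2-42y-8,$$

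and $R(2)=0$, $R(-2)=-8$. The remainders of $R$ modulo $Q_1,Q_2,Q_3$ are respectively

$$\begin{gathered}5y^4-2y^3-22y^2+7y+22,\\ -5y^4-2y^3+28y^2+14y-21,\\ 2y^4-5y^3-3y^2+19y+5.\end{gathered}$$

They give the following rounded values, the first root in each row being $y_0$.

| | roots | values of $R$ |
|---|---|---|
| $Q_1$ | 2.02642, 0.9137, −0.5847, −1.4689, −1.8866 | 13.51, 11.99, 11.37, −6.13, 7.26 |
| $Q_2$ | 2.03850, 0.7907, 0.2758, −1.1510, −1.9541 | 20.61, 4.63, −15.08, −5.75, 0.58 |
| $Q_3$ | 2.04314, 1.1301, −0.1999, −1.2768, −1.6965 | 23.50, 18.69, 1.12, −8.43, 5.11 |

Put $\kappa=-k_r^2=r-9$. In every case,

$$R(y_0)^2\ge180\,\kappa,\qquad |a(z)|\le R(y_0)\ \text{ for each eigenvalue $z$ of $w'$ with } |z|=1.\tag{8}$$

We must also control the permutation. For a vector $m$ with nonnegative entries, let $|m|$ be the sum of the entries and $\|m\|$ the Euclidean norm. We claim that, for every permutation $\pi$,

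$$\|a(\pi)m\|^2\le180\big(\|m\|^2+|m|^2\big).\tag{9}$$

It is enough to prove this for a single cycle, of length $q$ say, since $|m|^2$ is superadditive. The sums $\rho_j=\rho_{-j}=\sum_ia_ia_{i+j}$ vanish for $j>14$, and for $j=0,\dots,14$ they are

$$208,\ 134,\ 64,\ 12,\ -27,\ -62,\ -86,\ -90,\ -83,\ -60,\ -35,\ -6,\ 30,\ 56,\ 49.$$

The left side of (9) equals $\sum_{i,j\bmod q}\bar\rho_{i-j}m_im_j$, where $\bar\rho_j$ is the sum of the $\rho_i$ with $i\equiv j\pmod q$. This form is positive semidefinite, so $|\bar\rho_j|\le\bar\rho_0$. For $q=1,\dots,10$ the values of $\bar\rho_0$ are

$$0,\ 32,\ 0,\ 48,\ 14,\ 96,\ 126,\ 42,\ 88,\ 138,$$

and (9) follows in these cases.

For $q\ge11$ and $0\le j\le q/2$ we have $\bar\rho_j=\rho_j+\rho_{q-j}+\rho_{q+j}$. The list above gives

$$\bar\rho_0\le320,\qquad\bar\rho_1\le213,\qquad\bar\rho_j\le120<140\quad(2\le j\le q/2).$$

A cycle of this length contains no triangle, so $\sum_im_im_{i+1}\le|m|^2/4$ by the inequality of Motzkin and Straus [19]. Therefore

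$$\begin{aligned}\|a(\pi)m\|^2&\le320\|m\|^2+140\big(|m|^2-\|m\|^2\big)+2\cdot73\sum_im_im_{i+1}\\&\le180\|m\|^2+176.5\,|m|^2,\end{aligned}$$

and (9) is proved.

We can now conclude. Decompose

$$x=\xi+\eta+t\,k_r-\sum_{i>r}m_ie_i,$$

where $\xi\in\Pi$, $\eta$ lies in the orthogonal complement of $\Pi$ in $k_r^\perp$, and $m_i\ge0$. The relation $k_n\cdot x=3$ gives $-\kappa t=3+|m|$. The relation $x^2=1$ then gives

$$A=\xi^2=1+\|\eta\|^2+\frac{(3+|m|)^2}{\kappa}+\|m\|^2.\tag{10}$$

So multiplicities outside the first $r$ points contribute to $A$ through their sum as well as through their norm. Since $a(w)k_r=0$, equations (5) and (8)–(10) yield

$$\begin{aligned}N(a)&=A\,R(y_0)^2-\|a(w')\eta\|^2-\|a(\pi)m\|^2\\&\ge R(y_0)^2\Big(1+\frac{|m|^2}{\kappa}+\|m\|^2\Big)-180\big(\|m\|^2+|m|^2\big)>0.\end{aligned}$$

This completes the proof that a), b) and c) are equivalent. Only the polynomials (6) and (7) were used, so the condition on $M_{14}$ can be replaced by two linear inequalities in $d_1,\dots,d_{14}$.

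## 4. Nonintegrable mappings that pass shorter tests

Our examples rest on three known facts.

First, every $w\in W_n$ with $n\ge5$ is realized by a non-autonomous mapping for which (2) holds for all $j$. One takes for $K$ the field of rational functions on configurations of $n$ points in the complex plane, modulo projective transformations. The automorphism $\sigma$ is given by Coble's Cremona action of $w$ [15]. The mapping carries the blow-up of the generic configuration isomorphically onto that of its image, so its singularities are confined.

Second, if $\lambda(w)>1$ and no root of $W_n$ is periodic under $w$, then $w$ is realized by an automorphism of a blow-up of the complex plane [17]. This applies to every conjugate in $W_{10}$ of $h=s_0s_1\cdots s_9$. Indeed, with $k=k_{10}$, the characteristic polynomial of $h$ on $k^\perp$ is the minimal polynomial of $\lambda_L$.

Third, $W_{10}$ acts on the hyperbolic space of $k^\perp$ with a fundamental simplex of finite volume [11,17]. The orbit of $e_0+3k\in k^\perp$ therefore accumulates at every point of the boundary. In other words, each nonzero future isotropic vector of $k^\perp$ is a limit of vectors $x_i/t_i$, with $x_i=u_ie_0$, $u_i\in W_{10}$ and $t_i\to\infty$. The conjugate $u_i^{-1}wu_i$ of an element $w$ has the degrees $x_i\cdot w^jx_i$.

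From now on $\lambda=e^\ell=\lambda_L$, and $\Pi$ is the plane associated with $h$.

We start with the inequality $d_{2n}\le Cd_n+C'$ for $n\le10$. The high iterates of an integrable mapping with quadratic degree growth have $d_n\to\infty$ and $d_{2n}/d_n\to4$. So the inequality can be necessary for integrability only if $C\ge4$.

Let $e^{\pm i\theta}$ be eigenvalues of $h$ on $k^\perp$. Take $v=\xi+\eta$, with $\xi$ a future unit vector of $\Pi$ and $\eta$ a unit vector of the plane rotated by $\theta$. Then $v$ is isotropic and $v\cdot h^jv=\cosh j\ell-\cos j\theta$. By the second and third facts, there are autonomous mappings of entropy $\ell$ with $d_n\to\infty$ and

$$\frac{d_{2n}}{d_n}\to2(\cosh n\ell+\cos n\theta).$$

We choose $\theta\approx137.26^\circ$ for $n=7,9$, and $\theta\approx160.61^\circ$ otherwise. These angles correspond to the last two roots of $Q_1$ in the table. For $n=1,\dots,10$, the values of $\cosh n\ell+\cos n\theta$ are

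$$0.07,\ 1.83,\ 0.59,\ 1.43,\ 1.47,\ 1.07,\ 1.23,\ 1.06,\ 1.36,\ 1.66.$$

All are below 2. Hence, for any $C\ge4$ and any $C'$, some of these nonintegrable mappings satisfy the inequality.

We turn to $M_{13}$. The idea is to place a base point of large multiplicity on a cycle of length 13. Let $w=h\pi\in W_{23}$, where $\pi$ permutes $e_{11},\dots,e_{23}$ cyclically.

The vector $F=k+e_3$ is isotropic and lies in $k^\perp$. Since $he_i=e_{i+1}$ for $3\le i\le9$, we have $F\cdot h^jF=1$ for $1\le j\le7$. With $Y=h+h^{-1}$, the products $F\cdot Y^jF$ for $j=0,\dots,4$ are then $0,2,2,8,10$.

The projection of $F$ on $\Pi$ is $\xi_F=p(Y)F/Q_1'(y_0)$, where $p(y)=Q_1(y)/(y-y_0)$. Consequently

$$\alpha=\xi_F^2=F\cdot\xi_F=\frac{2y_0^3+4y_0^2-2}{Q_1'(y_0)}\approx0.782 .$$

Put

$$v=\frac{\xi_F}{\alpha}+\Big(1-\frac1{2\alpha}\Big)F,\qquad x=v-k-e_{11}.$$

Then $v^2=2$ and $v\cdot F=1$. The projection of $x$ on $\Pi$ has square

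$$A=\alpha+1+\frac1{4\alpha}<2.11 .$$

Moreover,

$$x^2=0,\qquad x\cdot F=1,\qquad x\cdot e_3=0,\qquad x\cdot(k+e_3-e_{11})=0 .$$

So $x$ is a future isotropic vector to which the third fact applies, for the copy of $W_{10}$ acting on the ten indices $1,2,4,\dots,11$. It is therefore a limit of vectors $x_i/t_i$ with $x_i\in W_{23}e_0$.

Let $b\ne0$ be a real polynomial of degree at most 13 with $b(1)=0$. Set $\bar b_0=b_0+b_{13}$ and $\bar b_j=b_j$ for $1\le j\le12$. Write

$$c_j=\cosh\big((j-\tfrac{13}2)\ell\big),\qquad c'_j=\sinh\big((j-\tfrac{13}2)\ell\big).$$

By (5), keeping only the part of the last term that comes from the cycle,

$$\big(b(w)x\big)^2\le A\Big(\sum b_jc_j\Big)^2-A\Big(\sum b_jc'_j\Big)^2-\sum_{j=0}^{12}\bar b_j^{\,2}.\tag{11}$$

Because $c_0=c_{13}$ and $\sum b_j=0$, we have $\sum b_jc_j=\sum_{j=0}^{12}\bar b_j(c_j-1.2)$. Among $c_0,\dots,c_{12}$, the rounded values $1.0033$, $1.0298$, $1.0835$, $1.1658$, $1.2790$, $1.4259$ occur twice each and $1.6105$ occurs once. Thus

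$$\sum_{j=0}^{12}(c_j-1.2)^2<0.45 .$$

Since $0.45\cdot2.11<1$, the Cauchy–Schwarz inequality shows that (11) is negative unless $\bar b=0$. In that case $b$ is a multiple of $z^{13}-1$, so $\sum b_jc'_j\neq0$ and (11) is again negative.

The form $b\mapsto(b(w)x)^2$ is therefore negative definite on these polynomials, and it remains so when $x$ is replaced by $x_i/t_i$ with $i$ large. The first fact now gives a birational mapping with confined singularities and entropy $\log\lambda_L>0$ whose matrix $M_{13}$ is positive definite.

## Conclusion

For mappings of the plane we have replaced the conjectural criterion of [1] by a proved one. Birationality and the positivity of $M_{14}$ are together necessary and sufficient for zero entropy, in any degree and any characteristic, and without any analysis of the singularities. The numbers 14 and 11 are optimal for the two tests in the sense stated in the Introduction.

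Two finer questions are left open. Our example for $M_{13}$ is non-autonomous, and we do not know whether $M_{13}$ suffices for autonomous mappings. Nor do we exclude a test of another form that uses fewer degrees. Such a test would need at least eight: the elements $s_0s_1\cdots s_8$ and $s_0s_1\cdots s_9$ both give $d_0,\dots,d_7=1,2,2,3,4,5,7,9$, and only the first is integrable.
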